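\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minima of the energy of the $N$-body problem in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three bodies in $\R^4$ are known to have relative equilibria that minimise the energy at fixed angular momentum.
We treat any number $N$ of arbitrary masses in any dimension $d$.
The energy has a global minimum if and only if the angular momentum has rank $2N-2$,
and in that case we find the exact energy at which the integral manifolds cease to be compact.
Hence for $d \ge 2N-2$ there are always open sets of bounded orbits.
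The minimum is unique when the eigenvalues of the angular momentum have equal modulus.
When they are widely separated there are exactly $N!\,(N-1)!/2^{N-1}$ local minima. In both cases every local minimum is Lyapunov stable.
If the rank is less than $2N-2$ and at most 6 there is no local minimum,
but for every $N \ge 7$ there are stable local minima of rank $2N-4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge 2$ point masses $m_a>0$ with positions $r_a \in \R^d$ attract each other according to Newton's law,
with the centre of mass at rest at the origin. The energy and the angular momentum
\[
   H = \frac12 \sum_a m_a |\dot r_a|^2 - \sum_{a<b} \frac{m_a m_b}{|r_a - r_b|}, \qquad
   L = \sum_a m_a\, r_a \wedge \dot r_a
\]
are conserved, where $x \wedge x' = x x'^t - x' x^t$. Put $n = N-1$. The anti-symmetric matrix $L$ has rank at most $2n$.
We write its non-zero eigenvalues as $\pm i \mu_j$ and add zeros to obtain a list $\mu_1 \ge \dots \ge \mu_n \ge 0$.

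The aim of this paper is to decide when $H$ has a minimum on a level set of $L$.
An isolated minimum is a Lyapunov stable relative equilibrium, and all orbits near it are bounded.
This bears on Herman's question \cite{Herman98} whether unbounded orbits are dense at negative energy.

For $N \ge 3$ and $d = 3$ there are no local minima, see Moeckel \cite{Moeckel17} and also Scheeres \cite{Scheeres12}.
For $N=3$ and $d=4$, Dullin and Scheurle \cite{DS20} found three families of local minima when $\mu_2/\mu_1$ is small.
Albouy and Dullin \cite{AD20,AD23} then proved, still for three bodies, that for every $L$ of rank 4 the energy has a global minimum,
which is a stable relative equilibrium, and that the integral manifolds slightly above it are compact.
They remark in \cite{AD20} that the energy is also bounded below for four bodies in $\R^6$ and five bodies in $\R^8$.
We know of no earlier proof that a minimum exists for any $N \ge 4$.

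Our main result is Theorem~\ref{thm:global}. For all $N$, all $d$ and all masses,
\emph{$H$ has a global minimum on a level set of $L$ if and only if $L$ has rank $2N-2$}.
The minima then form a compact Lyapunov stable set of relative equilibria, and the integral manifolds are compact precisely below an energy $h_\infty$,
which is given in terms of the minima of the subsystems.
So the answer to Herman's question is negative whenever $d \ge 2N-2$.
For $N=3$ the value $h_\infty$ is one of the six values at which a loss of compactness is predicted in \cite{AD23}.

We then count local minima. There is exactly one if $\mu_1 = \dots = \mu_n>0$ (Theorem~\ref{thm:equal}).
There are exactly $N!\,(N-1)!/2^{N-1}$ if $\mu_1 \gg \dots \gg \mu_n>0$ (Theorem~\ref{thm:count}).
For $N = 3$ this recovers the three families of \cite{DS20} and shows that there are no others.
One might expect that local minima also require rank $2N-2$. Theorem~\ref{thm:low} shows that this is true for $d \le 7$,
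and false for seven bodies in $\R^{10}$.

Two questions remain open. For $N \ge 4$ and general $\mu$ we do not prove that the global minima are isolated modulo rotations.
Outside the ranges of Theorems~\ref{thm:equal} and~\ref{thm:count} we therefore obtain stability of the set of minima, rather than of each of them.
We also do not know whether local minima of rank 8 exist when $N \ge 6$.

The method is to write the Newtonian potential as an envelope of harmonic potentials,
a device known in the quantum many-body problem \cite{Hall80}.
The harmonic problem can be solved exactly. This leads to an effective potential that depends only on the inverse mutual distances and is linear in $\mu$.
The matrix formalism is that of Albouy and Chenciner \cite{AC98}, and the minima are balanced configurations in their sense.

\section{Translation Reduction}

Consider the vectors $f \in \R^N$ with $\sum m_a f_a = 0$, with the norm $|f|^2 = \sum m_a f_a^2$.
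An orthonormal basis, for example of normalised Jacobi coordinates, identifies this space with $\R^n$.
The $d$ Cartesian components of the positions and of the velocities are such vectors. We take them as the rows of $d \times n$ matrices $X$ and $P$,
and call $z = (X,P)$ a state.

For a pair $e = \{a,b\}$ with $a<b$ put $g_e = m_a m_b$, and define $\delta_e \in \R^n$ by $\delta_e \cdot f = f_a - f_b$.
The mutual distances are $\rho_e = |X \delta_e|$, and
\[
    H = \tfrac12 \tr P^t P - \sum_e \frac{g_e}{\rho_e}, \qquad L = X P^t - P X^t .
\]
The $n(n+1)/2$ quadratic forms $(f_a - f_b)^2$ are linearly independent. So the matrices $\delta_e \delta_e^t$ are a basis of the symmetric matrices,
and the distances determine $X^t X$.

For $y = (y_e)$ with all $y_e \ge 0$ define
\[
    A(y) = \sum_e g_e\, y_e^3\, \delta_e \delta_e^t .
\]
Denote its eigenvalues by $\lambda_i = \omega_i^2$, where $0 \le \omega_1 \le \dots \le \omega_n$, and orthonormal eigenvectors by $v_i$.
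We write $y>0$ if all $y_e$ are positive. In that case $A(y)$ is positive definite.
For a state without collision put $y(z) = (1/\rho_e)$. Then $A(y(z))$ is the Wintner--Conley matrix, and Newton's equations read
$\dot X = P$, $\dot P = -X A(y(z))$.

We fix a value of the angular momentum of rank $2k \le 2n$,
\[
    L_0 = \sum_{i=1}^k \mu_i\, x_i \wedge x_i', \qquad x_1, x_1', \dots, x_k, x_k' \in \R^d \text{ orthonormal}.
\]
Let $\cL$ be the set of all states with $L = L_0$, collisions included, and let $\cM \subset \cL$ be the set of those without collision.
The set $\cL$ is closed, and it contains $(\sum x_i v_i^t, \sum \mu_i x_i' v_i^t)$.
States in $\cL$ are counted \emph{modulo rotations}, that is, modulo the elements of $O(d)$ that fix $L_0$.
Two states in $\cL$ are equivalent exactly if they have the same $X^tX$, $P^tP$ and $X^tP$.

A compact set of states without collision is \emph{Lyapunov stable} if every neighbourhood of it contains all solutions,
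for all time, that start in some smaller neighbourhood.
A relative equilibrium is called Lyapunov stable if its $O(d)$-orbit is. The perturbations are allowed to change $L$.

\begin{Lemma} \label{lem:stab}
Let $K$ be a compact set of states without collision on which $H = h$ and $\mu = \mu^0$.
If in some neighbourhood of $K$ no other state has these values, then $K$ is Lyapunov stable.
\end{Lemma}
\begin{proof}
The continuous first integral $|H - h| + |\mu - \mu^0|$ vanishes on $K$ and has a positive minimum on the boundary of any small compact neighbourhood of $K$.
\end{proof}

\section{Rotation Reduction for Harmonic Forces}

For $y \ge 0$ consider the Hamiltonian of coupled harmonic oscillators
\[
   H_y(X,P) = \tfrac12 \tr P^t P + \tfrac12 \tr X A(y) X^t - \tfrac32 \sum_e g_e y_e .
\]
Since $\tr X A X^t = \sum g_e y_e^3 \rho_e^2$, for a state without collision we have
\begin{equation} \label{eqn:env}
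   H_y(z) - H(z) = \sum_e \frac{g_e}{2 \rho_e} (y_e \rho_e - 1)^2 (y_e \rho_e + 2) \ge 0 ,
\end{equation}
with equality exactly for $y = y(z)$. Define the \emph{effective potential}
\begin{equation} \label{eqn:F}
   F(y) = \sum_{i=1}^n \mu_i\, \omega_i(y) - \tfrac32 \sum_e g_e y_e .
\end{equation}
Note that the largest momentum is paired with the smallest frequency.
We call $y>0$ \emph{regular} if $\omega_i(y) = \omega_j(y)$ implies $\mu_i = \mu_j$. This is an open condition, and for regular $y$ the matrix
\[
    B(y) = \sum_i b_i\, v_i v_i^t, \qquad b_i = \mu_i / \omega_i ,
\]
does not depend on the choice of eigenvectors.

Part (a) of the next Lemma is a form of the trace minimisation theorem for symplectic eigenvalues \cite{Hiroshima06,BJ15}; for local minima see \cite{Son25}.
We give a proof because we need the cases of equality, and $L_0$ of any rank.

\begin{Lemma} \label{lem:osc}
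Let $y>0$.
\begin{enumerate}
\item[(a)] The minimum of $H_y$ on $\cL$ is $F(y)$, and every local minimum is global.
\item[(b)] If $y$ is regular, the minima are the states in $\cL$ with
\begin{equation} \label{eqn:Gram}
    X^t X = B, \qquad P^t P = A B, \qquad X^t P = 0 .
\end{equation}
Each of them extends to a continuous family of minima of $H_{y'}$ on $\cL$, for $y'$ near $y$.
\item[(c)] If $y$ is not regular, then arbitrarily close to any minimum there are minima with different mutual distances.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\Omega = A^{1/2}$ and
\[
    Z = \tfrac{1}{\sqrt2}\,( X \Omega^{1/2} + i P \Omega^{-1/2}), \qquad G = Z^* Z, \qquad C = Z^t Z .
\]
Then $L = -2 \Im Z Z^*$, and the quadratic part of $H_y$ is $\tr \Omega G$. It is positive definite, so a minimum on $\cL$ exists.

(a) Let $Z$ be a local minimum. For $\sigma^* = -\sigma$ and $\tau^t = \tau$ the flow of $\dot Z = Z \sigma + \bar Z \tau$ preserves $L$,
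because the derivative of $Z Z^*$ is the real matrix $\bar Z \tau \bar Z^t + Z \bar \tau Z^t$. Hence
\[
    \Re \tr (\Omega G \sigma) + \Re \tr (\Omega \bar C \tau) = 0
\]
for all such $\sigma, \tau$. This gives $\Omega G = G \Omega$ and $\Omega C + C \Omega = 0$, so $C = 0$.

Choose a unitary $U$ with $U^* \Omega U = \mathrm{diag}(\omega_i)$ and $U^* G U = \mathrm{diag}(\ell_i)$.
The columns $\zeta_i$ of $ZU$ satisfy $\zeta_i^t \zeta_j = 0$ for all $i,j$, $\zeta_i^* \zeta_j = 0$ for $i \ne j$, and $|\zeta_i|^2 = \ell_i$.
So their real and imaginary parts are mutually orthogonal, with squared lengths $\ell_i/2$.
Since $L_0 = 2 \sum \Re \zeta_i \wedge \Im \zeta_i$, the $\ell_i$ are a permutation of the $\mu_i$.
Rotating the columns $\zeta_i, \zeta_j$ into each other by an angle $\theta$ preserves $L$ and changes $H_y$ by
$(\omega_j - \omega_i)(\ell_i - \ell_j) \sin^2 \theta$. Thus $\omega_i < \omega_j$ implies $\ell_i \ge \ell_j$.
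After reordering within the eigenspaces of $\Omega$ we have $\ell_i = \mu_i$, and the value of $H_y$ is $F(y)$.

(b) For regular $y$ it follows that $G$ equals the real matrix $G(y) = \sum \mu_i v_i v_i^t$.
Together with $C=0$ this is \eqref{eqn:Gram}. Conversely \eqref{eqn:Gram} gives $H_y = F(y)$.
The matrix $G(y')$ is continuous in $y'$ near $y$ and has constant spectrum.
So $G(y') = R\, G(y) R^t$ with an orthogonal $R$ that is continuous in $y'$ and is the identity at $y$.
The state whose complex coordinate with respect to $\Omega(y')$ is $Z R^t$ lies in $\cL$ and has $H_{y'} = F(y')$.

(c) There is an eigenspace of $\Omega$ on which $G$ is not scalar. On it we find $\sigma = -\sigma^*$ with $\Re\,[G, \sigma] \ne 0$, as follows.
If $\Im G \ne 0$ there, take $i$ times a real symmetric matrix that does not commute with $\Im G$.
Otherwise take $v \wedge v'$, where $v, v'$ are real eigenvectors of $G$ with different eigenvalues.
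Extend $\sigma$ by zero. All $Z \exp(t \sigma)$ are minima with $C = 0$, and along this curve
$X^t X = \Omega^{-1/2} (\Re G)\, \Omega^{-1/2}$ has non-zero derivative at $t=0$.
\end{proof}

\section{Effective Potential}

From \eqref{eqn:env} and Lemma~\ref{lem:osc}(a) we obtain
\begin{equation} \label{eqn:HF}
    H(z) = H_{y(z)}(z) \ge F(y(z)) \qquad \text{for all } z \in \cM .
\end{equation}
The variables $y_e$ in $F$ are independent, and are not required to be the inverse distances of any configuration.
Nevertheless $F$ has the same local minima as $H$.

\begin{Theorem} \label{thm:red}
The map $z \mapsto y(z)$ is a bijection from the local minima of $H$ on $\cM$, modulo rotations, to the local minima of $F$ on $\{y>0\}$.
At a local minimum $y(z)$ is regular, $H(z) = F(y(z))$, and $z$ is a relative equilibrium that satisfies \eqref{eqn:Gram}.
If $y(z)$ is a strict local minimum of $F$, then this relative equilibrium is Lyapunov stable.
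\end{Theorem}
\begin{proof}
Let $z_0$ be a local minimum of $H$ and $y_0 = y(z_0)$. By \eqref{eqn:env} it is a local minimum of $H_{y_0}$, so $H(z_0) = F(y_0)$.
Any nearby minimum $z$ of $H_{y_0}$ satisfies $H(z_0) \le H(z) \le H_{y_0}(z) = H(z_0)$, and hence $y(z) = y_0$.
By Lemma~\ref{lem:osc}(c), $y_0$ is regular. With the family $z(y)$ through $z_0$ from Lemma~\ref{lem:osc}(b) we get
\[
   F(y) = H_y(z(y)) \ge H(z(y)) \ge H(z_0) = F(y_0)
\]
for $y$ near $y_0$. So $y_0$ is a local minimum of $F$, and by \eqref{eqn:Gram} it determines $z_0$ modulo rotations.

Conversely, let $y_0>0$ be a local minimum of $F$, and let $z_0$ minimise $H_{y_0}$ on $\cL$.
The function $y \mapsto H_y(z_0)$ is at least $F(y)$, with equality at $y_0$.
So its derivatives $\frac32 g_e (y_e^2 \rho_e^2 - 1)$ vanish at $y_0$. Thus $z_0 \in \cM$, $y(z_0) = y_0$ and $H(z_0) = F(y_0)$.
By \eqref{eqn:HF}, $z_0$ is a local minimum of $H$.

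Because of \eqref{eqn:Gram} we may choose the orthonormal vectors $x_i, x_i'$ such that $z_0$ is the initial state of
\[
    X(t) = \sum_{i=1}^k \sqrt{b_i}\, \big( x_i \cos \omega_i t + x_i' \sin \omega_i t \big)\, v_i^t .
\]
This solves $\ddot X = -X A(y_0)$ and has constant $X^t X$, so it is a relative equilibrium of Newton's equations.

Finally let $y_0$ be a strict local minimum, and let $z$ be a state near the $O(d)$-orbit of $z_0$ with the same $H$ and $\mu$.
An element of $O(d)$ moves $z$ into $\cM$ without changing $y(z)$. Then \eqref{eqn:HF} forces $y(z) = y_0$, and $z$ minimises $H_{y_0}$.
So $z$ lies on the orbit of $z_0$, and Lemma~\ref{lem:stab} applies.
\end{proof}

\section{The Global Minimum}

Assume that $\mu_n>0$. Then $\sum \mu_i \omega_i \ge \mu_n (\tr A)^{1/2} \ge c\, |y|^{3/2}$ with some $c>0$.
So the continuous function $F$ tends to $+\infty$ as $|y| \to \infty$, locally uniformly in $\mu$.
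Call $y \ge 0$ \emph{disconnected} if the graph on the $N$ bodies with the edges $\{e : y_e > 0\}$ is disconnected. These $y$ form a closed set.
Hence the minima
\[
   h_0(\mu) = \min_{y \ge 0} F(y), \qquad h_\infty(\mu) = \min_{y \text{ disconnected}} F(y) \le F(0) = 0
\]
exist and are continuous in $\mu$.
For a subset $S$ of the bodies and a set $J$ of $|S|-1$ indices, let $h_0^S(\mu_J)$ be the value $h_0$ for the subsystem $S$ with momenta $(\mu_j)_{j \in J}$.
For a single body it is zero.

\begin{Theorem} \label{thm:global}
Let $N \ge 2$, let the masses be arbitrary, and let $L_0$ have rank at most $2N-2$.
If the rank is less than $2N-2$, then $H$ is unbounded below on $\cM$. If it equals $2N-2$, the following holds.
\begin{enumerate}
\item[(a)] $H$ has a global minimum on $\cM$, with value $h_0 < h_\infty$.
The minima are relative equilibria, and their $O(d)$-orbits together form a compact Lyapunov stable set.
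\item[(b)] The integral manifold $\{L = L_0,\ H = h\}$ is non-empty and compact for $h_0 \le h < h_\infty$, and unbounded for $h \ge h_\infty$.
\item[(c)] The threshold is
\[
    h_\infty = \min \big( h_0^{S}(\mu_J) + h_0^{S'}(\mu_{J'}) \big) ,
\]
where the minimum is over all splittings of the bodies into non-empty sets $S, S'$, and of $\{2, \dots, n\}$ into sets $J, J'$ with $|J| = |S| - 1$.
\end{enumerate}
In particular, for $d \ge 2N-2$ the states with $\mu_n > 0$ and $H < h_\infty(\mu)$ form a non-empty open set,
in which every solution exists for all time, has negative energy, is bounded, and stays away from collisions.
\end{Theorem}
\begin{proof}
Let $k<n$. Take an orthonormal basis $w_i$ of $\R^n$ with $w_n$ parallel to $\delta_{\{1,2\}}$, and arbitrary unit vectors $x_i$ for $i>k$. The states
\[
    X = \sum_{i=1}^n \xi_i\, x_i w_i^t, \qquad P = \sum_{i=1}^k \frac{\mu_i}{\xi_i}\, x_i' w_i^t
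\]
lie in $\cL$, and collisions occur only for $\xi$ in finitely many proper subspaces of $\R^n$.
Avoiding these, let $\xi \to (1, \dots, 1, 0)$. Then $P$ stays bounded and $|r_1 - r_2| \to 0$, so $H \to -\infty$. From now on let $k=n$.

(a) Suppose that $y_e = 0$ for some $e$, and increase this coordinate to a small $t>0$.
The eigenvalues of $A$ change by $O(t^3)$, so the frequencies change by $O(t^{3/2})$, while the last term in \eqref{eqn:F} decreases by $\frac32 g_e t$.
Thus $F$ decreases, and every global minimum of $F$ has $y>0$. In particular $h_0 < h_\infty$.
By Theorem~\ref{thm:red} and \eqref{eqn:HF}, the value $h_0$ is the minimum of $H$ on $\cM$, and it is attained only at relative equilibria.
Compactness follows from (b), and stability from Lemma~\ref{lem:stab}.

(c) If $y_e = 0$ for all pairs that join $S$ to $S'$, the spectrum of $A$ consists of $0$ and the spectra of the two subsystems.
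By the rearrangement inequality $\sum \mu_i \omega_i$ is the least sum over all pairings of momenta with frequencies,
and it pairs $\mu_1$ with $0$. Hence $F(y)$ is the minimum over $J$ of the sum of the effective potentials of the subsystems, with momenta $\mu_J$ and $\mu_{J'}$.
Minimising over $y$ and $S$ gives the formula.

(b) Replacing $P$ by $P + tX$ preserves $L$ and the configuration, and raises $H$ to any larger value for suitable $t$.
So the integral manifold is non-empty for $h \ge h_0$.

Let $h < h_\infty$ and take a sequence in $\cM$ with $H = h$. By \eqref{eqn:HF} a subsequence of $y(z)$ converges to some $y \ge 0$ with $F(y) \le h$.
Since $y$ is finite, the distances are bounded away from zero. Since $y$ is not disconnected, the triangle inequality bounds them from above.
Then the kinetic energy is bounded as well, and a subsequence of states converges in $\cM$.

For $h \ge h_\infty$ choose $S$ and $J$ that realise the minimum in (c).
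Put each subsystem, relative to its own centre of mass, in a state of least energy with angular momentum $\sum \mu_j\, x_j \wedge x_j'$, summed over $J$ or $J'$ respectively.
Give the two centres of mass the relative position $R x_1$ and the relative momentum $\mu_1 x_1'/R$.
Then $L = L_0$ and, with $M_S, M_{S'}$ the total masses of the subsystems,
\[
    H = h_\infty - \frac{M_S M_{S'}}{R} + O(R^{-2}) < h_\infty
\]
for large $R$. Raising the energy to $h$ as above shows that the integral manifold is unbounded.

The last statement follows from (a), (b) and the continuity of $h_\infty$.
\end{proof}

The states used for $h \ge h_\infty$ generalise those of \cite[Proposition 5]{AD23}.
For two bodies $h_0 = -(m_1 m_2)^3 / (2 (m_1 + m_2) \mu_1^2)$, so for three bodies
\[
    h_\infty = - \max_{a<b} \frac{(m_a m_b)^3}{2 (m_a + m_b) \mu_2^2} .
\]

\section{The Hessian and Equal Momenta}

At a regular $y$ define
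\[
    s_e = \delta_e^t B \delta_e, \qquad T_i = \mu_i \omega_i, \qquad
    p_{ei} = \frac{(g_e y_e^3)^{1/2}}{\omega_i}\, \delta_e \cdot v_i, \qquad u_e = g_e y_e^3 s_e .
\]
At a relative equilibrium $T_i$ is twice the kinetic energy in the $i$th plane of rotation. From the definitions of $A$ and $B$ we have
\begin{equation} \label{eqn:frame}
    \sum_e p_{ei}\, p_{ej} = \begin{cases} 1 & i = j \\ 0 & i \ne j \end{cases}, \qquad u_e = \sum_i T_i\, p_{ei}^2 .
\end{equation}

\begin{Lemma} \label{lem:hess}
Near a regular point $F$ is smooth, and
\begin{equation} \label{eqn:grad}
    \partial F / \partial y_e = \tfrac32 g_e ( y_e^2 s_e - 1) .
\end{equation}
The second derivative of $F$ in the direction $(y_e \xi_e)$ is $3 Q(\xi)$, where
\[
    Q(\xi) = \sum_e u_e \xi_e^2 - \frac32 \sum_{i,j=1}^n \gamma_{ij} S_{ij}^2, \qquad S_{ij} = \sum_e \xi_e\, p_{ei}\, p_{ej} ,
\]
and the symmetric coefficients $\gamma_{ij} \ge 0$ are
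\[
    \gamma_{ij} = \frac{\mu_i \omega_i \omega_j}{\omega_i + \omega_j} \quad \text{if } \mu_i = \mu_j, \qquad
    \gamma_{ij} = T_i + \frac{(T_i - T_j) \lambda_i}{\lambda_j - \lambda_i} \quad \text{if } \mu_i > \mu_j .
\]
\end{Lemma}
\begin{proof}
By regularity there is a smooth function $\phi$ that equals $\mu_i \sqrt{\lambda}$ near each $\lambda_i$.
Locally $\sum \mu_i \omega_i = \tr \phi(A)$, with gradient $\phi'(A) = B/2$. This gives \eqref{eqn:grad}.
For symmetric $E$ with entries $E_{ij}$ in the basis $v_i$, the standard formula for the derivative of a matrix function \cite[Section V.3]{Bhatia97} gives
\[
    \frac{d^2}{dt^2} \tr \phi(A + tE) \Big|_{t=0} = \sum_{i,j} \frac{\phi'(\lambda_i) - \phi'(\lambda_j)}{\lambda_i - \lambda_j}\, E_{ij}^2 ,
\]
where the quotient means $\phi''(\lambda_i)$ if $\lambda_i = \lambda_j$.
Using $\phi'(\lambda_i) = b_i/2$, the quotient equals $-\gamma_{ij}/(2 \lambda_i \lambda_j)$. It is not positive, since the $b_i$ decrease.
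Along $y_e(1 + t \xi_e)$ the matrix $A$ has first derivative $E_{ij} = 3 \omega_i \omega_j S_{ij}$ and second derivative
$6 \sum g_e y_e^3 \xi_e^2 \delta_e \delta_e^t$. The latter contributes $3 \sum u_e \xi_e^2$, and the linear term in $F$ contributes nothing.
\end{proof}

The next two Lemmas give a sufficient and a necessary condition for a minimum. Neither involves the masses explicitly.

\begin{Lemma} \label{lem:suff}
Let $\mu_n>0$ and let $y$ be regular. If $T_j \ge 2 T_i$ whenever $\mu_i > \mu_j$, then the Hessian of $F$ at $y$ is positive definite.
\end{Lemma}
\begin{proof}
By \eqref{eqn:frame} and Bessel's inequality,
\begin{equation} \label{eqn:Bessel}
    \sum_j S_{ij}^2 \le \sum_e \xi_e^2\, p_{ei}^2 .
\end{equation}
Multiplying by $T_i$ and summing gives $Q \ge \frac12 \sum_{i,j} (T_i + T_j - 3 \gamma_{ij}) S_{ij}^2$.
If $\mu_i = \mu_j$, then $3 \gamma_{ij} \le \frac34 (T_i + T_j)$. If $\mu_i > \mu_j$, then $3 \gamma_{ij} < 3 T_i \le T_i + T_j$.
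So all coefficients are positive. Finally $S = 0$ implies $\xi = 0$, because the $\delta_e \delta_e^t$ are linearly independent.
\end{proof}

At a critical point \eqref{eqn:grad} gives $u_e = g_e y_e > 0$, and we can define
\begin{equation} \label{eqn:K}
    K_{ij} = \sum_e \frac{T_i\, p_{ei}^2}{u_e}\, p_{ej}^2 , \qquad \text{so that} \quad \sum_i K_{ij} = 1 .
\end{equation}

\begin{Lemma} \label{lem:nec}
If $y>0$ is a local minimum of $F$, and if $\mu_i > \mu_j$ and $T_i > T_j$, then $K_{ij} < 1/3$.
\end{Lemma}
\begin{proof}
The point $y$ is regular by Theorem~\ref{thm:red}. Take $\xi_e = p_{ei}\, p_{ej}/u_e$.
Then $\sum u_e \xi_e^2$ and $S_{ij}$ are both equal to $\kappa = K_{ij}/T_i$, so $0 \le Q(\xi) \le \kappa - 3 \gamma_{ij} \kappa^2$.
Now use $\gamma_{ij} > T_i$.
\end{proof}

\begin{Theorem} \label{thm:equal}
If $\mu_1 = \dots = \mu_n > 0$, then for arbitrary masses $H$ has exactly one local minimum on $\cM$ modulo rotations.
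It is the global minimum, and is a Lyapunov stable relative equilibrium.
\end{Theorem}
\begin{proof}
Every $y>0$ is regular, and $F$ is strictly convex on $\{y>0\}$ by Lemma~\ref{lem:suff}. Now apply Theorems~\ref{thm:red} and~\ref{thm:global}.
\end{proof}

\section{Momenta of Different Orders of Magnitude}

A \emph{chain} is a sequence $\cP_0, \dots, \cP_q$ of partitions of the set of bodies, each strictly finer than the previous one,
where $\cP_0$ has one part and $\cP_q$ has $N$ parts.
Let $\cE_\alpha$ be the set of pairs that lie in one part of $\cP_{\alpha-1}$ but in different parts of $\cP_\alpha$.
The chain is \emph{complete} if $q=n$. Read backwards, a complete chain merges two parts at each step, so the number of complete chains is
\[
    \binom{N}{2} \binom{N-1}{2} \cdots \binom{2}{2} = \frac{N!\,(N-1)!}{2^{N-1}} .
\]
In a complete chain, step $j$ splits one part into two, with masses $M_j'$ and $M_j''$. Put
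\[
    M_j = M_j' + M_j'', \qquad \nu_j = \frac{M_j' M_j''}{M_j}, \qquad \eta_j = \frac{\nu_j^2 M_j}{\mu_j^2} .
\]
Thus $1/\eta_j$ is the radius of the circular Kepler motion of these two masses with angular momentum $\mu_j$.

\begin{Theorem} \label{thm:count}
For arbitrary masses there is an $\varepsilon>0$ such that the following holds whenever $\mu_n>0$.
\begin{enumerate}
\item[(a)] If $\mu_{i+1} \le \varepsilon \mu_i$ for all $i$, then $H$ has exactly $N!\,(N-1)!/2^{N-1}$ local minima on $\cM$ modulo rotations,
one for each complete chain. All of them are Lyapunov stable relative equilibria.
As the ratios $\mu_{i+1}/\mu_i$ tend to zero, $\rho_e \eta_j \to 1$ for $e \in \cE_j$.
\item[(b)] If each ratio $\mu_{i+1}/\mu_i$ is either equal to 1 or at most $\varepsilon$, then $H$ has finitely many global minima on $\cM$ modulo rotations,
and each is a Lyapunov stable relative equilibrium.
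\end{enumerate}
\end{Theorem}

For $N=3$ the limiting distances agree with the leading terms of the series in \cite{DS20}.
The proof needs two Lemmas about sequences of points $y>0$, along which $\mu$ may vary.
We write $a \asymp b$ if $a/b$ stays between two positive constants along the sequence.
A sequence is \emph{adapted} to a chain if there are scales $t_1, \dots, t_q$ with
\[
    t_\alpha / t_{\alpha+1} \to 0, \qquad y_e \asymp t_\alpha \quad \text{for } e \in \cE_\alpha .
\]
Let $V_\alpha \subset \R^n$ be the space of $f$ that are constant on the parts of $\cP_\alpha$.
Its orthogonal complement is spanned by the $\delta_e$ with $e \in \cE_\beta$, $\beta > \alpha$.
Put $J_\alpha = \{ j : \dim V_{\alpha-1} < j \le \dim V_\alpha \}$.

\begin{Lemma} \label{lem:scales}
Along an adapted sequence the following holds.
\begin{enumerate}
\item[(a)] For $j \in J_\alpha$ we have $\lambda_j \asymp t_\alpha^3$ and $\sum_{e \in \cE_\alpha} p_{ej}^2 \to 1$.
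The distance from $v_j$ to $V_\alpha \cap V_{\alpha-1}^\perp$ tends to zero.
\item[(b)] If $b_j = O(t_\alpha^{-2})$ for all $\alpha$ and all $j \in J_\alpha$, then for $e \in \cE_\alpha$
\[
    s_e = \sum_{j \in J_\alpha} b_j (\delta_e \cdot v_j)^2 + o(t_\alpha^{-2}) .
\]
\item[(c)] If the chain is complete and $b_j \asymp t_j^{-2}$ for all $j$, then for $e \in \cE_j$
\[
    s_e = (1 + o(1))\, \big( \eta_j \langle y^3 \rangle_j \big)^{-1/2} ,
\]
where $\langle y^3 \rangle_j$ is the average of $y_e^3$ over $\cE_j$ with weights $g_e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Split $A = A_- + A_\alpha + A_+$ according to whether $e \in \cE_\beta$ with $\beta<\alpha$, $\beta = \alpha$ or $\beta>\alpha$.
The quadratic form $A$ is $O(t_\alpha^3)$ on $V_\alpha$, and is at least a constant times $t_\alpha^3$ on $V_{\alpha-1}^\perp$.
The minimax principle gives $\lambda_j \asymp t_\alpha^3$.

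Let $w$ be the component of $v_j$ in $V_\alpha^\perp$. The matrix $A_+$ vanishes on $V_\alpha$, so
$c\, t_{\alpha+1}^3 |w|^2 \le v_j \cdot A_+ v_j \le \lambda_j$ with some $c>0$. Hence $w \to 0$ (for $\alpha = q$ we have $w=0$).
By the same argument the $v_i$ with $i \le \dim V_{\alpha-1}$ approach an orthonormal basis of $V_{\alpha-1}$, and $v_j$ is orthogonal to them.
This proves the statement on $v_j$. Moreover
\[
   v_j \cdot A_+ v_j = w \cdot (\lambda_j - A_- - A_\alpha) v_j = o(t_\alpha^3), \qquad v_j \cdot A_- v_j = o(t_\alpha^3) .
\]
So $\sum_{e \in \cE_\alpha} p_{ej}^2 = v_j \cdot A_\alpha v_j / \lambda_j \to 1$.

(b) We have $s_e = \sum_j b_j (\delta_e \cdot v_j)^2$. A term with $j \in J_\beta$, $\beta > \alpha$, is $O(t_\beta^{-2})$.
A term with $j \in J_\beta$, $\beta < \alpha$, is $O(t_\beta / t_\alpha^3)$, because $g_e y_e^3 (\delta_e \cdot v_j)^2 \le \lambda_j$.

(c) The space $V_j \cap V_{j-1}^\perp$ is the line of vectors that are constant on each of the two parts created at step $j$ and vanish elsewhere.
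So $(\delta_e \cdot v_j)^2 \to 1/\nu_j$ for $e \in \cE_j$. The weights $g_e$ on $\cE_j$ sum to $\nu_j M_j$.
Hence (a) gives $\lambda_j = (1 + o(1)) M_j \langle y^3 \rangle_j$, and (b) gives $s_e = (1 + o(1))\, \mu_j/(\nu_j \omega_j)$.
\end{proof}

\begin{Lemma} \label{lem:sub}
Every sequence of local minima $y>0$ of $F$ has a subsequence that is adapted to a chain and satisfies $b_j = O(t_\alpha^{-2})$ for all $\alpha$ and $j \in J_\alpha$.
\end{Lemma}
\begin{proof}
Pass to a subsequence along which all ratios $y_e/y_{e'}$ converge in $[0, \infty]$.
Group the pairs into classes $\cE_1, \dots, \cE_q$ of comparable $y_e$, in increasing order, and let $t_\alpha$ be one of the $y_e$ with $e \in \cE_\alpha$.
By Theorem~\ref{thm:red} the $1/y_e$ are the distances of a configuration $X$ with $X^t X = B$.
So by the triangle inequality the pairs in $\cE_{\alpha+1} \cup \dots \cup \cE_q$ define an equivalence relation. Its classes form $\cP_\alpha$.
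The space $V_{\alpha-1}^\perp$ is spanned by vectors $\delta_e$ with $|X \delta_e| = O(1/t_\alpha)$, so the form $B$ is $O(t_\alpha^{-2})$ on it.
Since $b_1 \ge \dots \ge b_n$ are the eigenvalues of $B$, the minimax principle gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(a) For each complete chain consider the box
\[
    \eta_j/2 \le y_e \le 2 \eta_j, \qquad e \in \cE_j, \quad j = 1, \dots, n .
\]
For small $\varepsilon$ these boxes are disjoint. Take any sequence of points in the box of a fixed chain, with all ratios $\mu_{i+1}/\mu_i \to 0$.
It is adapted with $t_j = \mu_j^{-2}$. By Lemma~\ref{lem:scales}(a) we have $\omega_j \asymp \mu_j^{-3}$, so $b_j \asymp t_j^{-2}$ and $T_j \asymp \mu_j^{-2}$.
Eventually the points are regular and Lemma~\ref{lem:suff} applies.
By Lemma~\ref{lem:scales}(c), $y_e^2 s_e \ge \sqrt2 - o(1)$ on the face $y_e = 2 \eta_j$, and $y_e^2 s_e \le 1/\sqrt2 + o(1)$ on the face $y_e = \eta_j/2$.

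Since the sequence was arbitrary, for small $\varepsilon$ the function $F$ is strictly convex on each box, and by \eqref{eqn:grad} it increases outwards across every face.
So each box contains exactly one critical point, and it is an interior strict local minimum.

It remains to show that there are no other local minima. Take any sequence of local minima with all ratios tending to zero, and a subsequence as in Lemma~\ref{lem:sub}.
Suppose that some $J_\alpha$ has more than one element. Let $i$ be the first and $j = i+1$.
The frequencies with index in $J_\alpha$ are comparable, so $T_j = o(T_i)$, and $b_l = o(b_i) = o(t_\alpha^{-2})$ for $l \in J_\alpha$, $l>i$.
Since $s_e = y_e^{-2}$, Lemma~\ref{lem:scales}(b) gives
\[
    \frac{T_i\, p_{ei}^2}{u_e} = \frac{b_i (\delta_e \cdot v_i)^2}{s_e} \to 1 \qquad \text{for } e \in \cE_\alpha .
\]
By Lemma~\ref{lem:scales}(a) and \eqref{eqn:K} this implies $K_{ij} \to 1$, which contradicts Lemma~\ref{lem:nec}.

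So the chain is complete, and Lemma~\ref{lem:scales}(b) shows that $b_j \asymp t_j^{-2}$.
Now Lemma~\ref{lem:scales}(c) gives $y_e^4 = (1 + o(1))\, \eta_j \langle y^3 \rangle_j$ for all $e \in \cE_j$. Hence $y_e/\eta_j \to 1$.
Thus for small $\varepsilon$ every local minimum lies in one of the boxes. Theorem~\ref{thm:red} completes the proof of (a).

(b) We show that at all global minima of $F$, for all $\mu$ with $\mu_n>0$, the products $\mu_j^3 \omega_j$ lie between two positive constants that depend only on the masses.
It is enough to prove $\mu_j^3 \omega_j \asymp 1$ along a subsequence of any sequence of global minima. Take the subsequence from Lemma~\ref{lem:sub}.
For $j \in J_\alpha$ we have $\omega_j \asymp t_\alpha^{3/2}$ and $\mu_j = b_j \omega_j = O(t_\alpha^{-1/2})$.

Suppose that $\mu_j = o(t_\alpha^{-1/2})$ along a further subsequence, where $j$ is the last element of $J_\alpha$.
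Pick one $e \in \cE_\alpha$ and raise $y_e$ to $R\, t_\alpha$, with a large constant $R$. This adds to $A$ a positive semi-definite matrix of rank one that vanishes on $V_{\alpha-1}$.
For $l \in J_\beta$ with $\beta < \alpha$ the new $\lambda_l$ is still $O(t_\beta^3)$.
For $l \in J_\alpha$ with $l<j$ it is at most the old $\lambda_{l+1}$, by interlacing.
So the terms $\mu_l \omega_l$ with $l<j$ are $O(t_\alpha)$, uniformly in $R$.
Those with $l \ge j$ increase by $O(\mu_j R^{3/2} t_\alpha^{3/2}) = o(t_\alpha)$.
The last term in \eqref{eqn:F} decreases by $\frac32 g_e (R\, t_\alpha - y_e)$. For large $R$ this lowers $F$, a contradiction.

Since the $\mu_j$ decrease, we conclude that $\mu_j \asymp t_\alpha^{-1/2}$ for all $j \in J_\alpha$, and hence $\mu_j^3 \omega_j \asymp 1$.
So $\mu_j^2 T_j$ is bounded above and below. For small $\varepsilon$, Lemma~\ref{lem:suff} therefore applies at every global minimum.
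The global minima of $F$ are thus strict, and they form a compact set, so there are finitely many. Theorem~\ref{thm:red} gives stability.
\end{proof}

\section{Angular Momentum of Lower Rank}

If the rank of $L_0$ is less than $2N-2$ the energy is unbounded below, but it could still have local minima.
Part (a) of the last Theorem extends the result of \cite{Moeckel17} from $d=3$ to $d \le 7$. Part (b) shows that it does not extend to all dimensions.

\begin{Theorem} \label{thm:low}
\begin{enumerate}
\item[(a)] If the rank of $L_0$ is less than $2N-2$ and at most 6, then $H$ has no local minimum on $\cM$.
Hence if $d \le 7$ or $N \le 5$, a local minimum exists if and only if $L_0$ has rank $2N-2$.
\item[(b)] Let $N \ge 7$ and $d \ge 2N-4$. Place $N-1$ unit masses at the vertices of a regular simplex, and a mass $0 < m_0 \le 1/20$ at its centre.
This configuration has a relative equilibrium with angular momentum of rank $2N-4$ that is a local minimum of $H$ on $\cM$ and is Lyapunov stable.
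\end{enumerate}
\end{Theorem}
\begin{proof}
(a) Suppose there is a local minimum, and let $y$ be the corresponding local minimum of $F$.
For $k=0$ we have $s_e = 0$, and \eqref{eqn:grad} cannot vanish.
For $1 \le k \le 3$ we have $\mu_n = T_n = 0$. So $K_{in} < 1/3$ for $i \le k$ by Lemma~\ref{lem:nec}, while $K_{in} = 0$ for $i>k$.
This contradicts $\sum_i K_{in} = 1$. The second statement follows with Theorem~\ref{thm:global}.

(b) Put $k = N-2 \ge 5$, so that the simplex has $n = k+1$ vertices, and let its circumradius be 1.
Then $y_e = 1$ on the $n$ spokes, and $y_e^3 = \chi = (k/(2n))^{3/2}$ on the outer edges.
The vectors $f$ that vanish at the centre form a $k$-dimensional eigenspace of $A$. The last eigenvector is constant on the vertices. The eigenvalues are
\[
    \lambda_1 = \dots = \lambda_k = \lambda = n \chi + m_0, \qquad \lambda_n = n + m_0 > \lambda .
\]
Choose $\mu_1 = \dots = \mu_k = n \sqrt{\lambda}/k$ and $\mu_n = 0$. Then $y$ is regular, and $B$ is $n/k$ times the projection onto the first eigenspace.
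This gives $s_e = 1$ on the spokes and $s_e = 2n/k$ on the outer edges. By \eqref{eqn:grad}, $y$ is a critical point of $F$.

Write $T = T_1$, $p_e = (p_{e1}, \dots, p_{ek})^t$ and $\theta = m_0/\lambda$. Then $u_e = T |p_e|^2$.
The sum of $p_e p_e^t$ over the spokes is $\theta I$, and over the outer edges it is $(1 - \theta) I$.
On a spoke $|p_e|^2 = \theta k/n$ and $p_{en}^2 = 1/n$, while on an outer edge $p_{en} = 0$.
Let $Q_o$ and $Q_s$ be the sums of $\xi_e^2 |p_e|^2$ over the outer edges and over the spokes, and let $S_o$ and $S_s$ be the corresponding sums of $\xi_e p_e p_e^t$.
Lemma~\ref{lem:hess} gives
\[
    \frac{Q}{T} = Q_o + Q_s - \frac34\, |S_o + S_s|^2 - \frac{3 \lambda_n}{\lambda_n - \lambda} \sum_{i=1}^k S_{in}^2 ,
\]
where $|S|^2 = \tr S^t S$. As in \eqref{eqn:Bessel}, Bessel's inequality yields
\[
    |S_o|^2 \le Q_o, \qquad |S_s|^2 \le \theta Q_s, \qquad
    \sum_{i=1}^k S_{in}^2 \le \frac{\theta}{n} \sum_{\text{spokes}} \xi_e^2 = \frac{Q_s}{k} .
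\]
With $|S_o + S_s|^2 \le \frac54 |S_o|^2 + 5 |S_s|^2$ we obtain
\[
    \frac{Q}{T} \ge \frac{1}{16}\, Q_o + \left( 1 - \frac{15}{4} \theta - \frac{3 \lambda_n}{k (\lambda_n - \lambda)} \right) Q_s .
\]
The number $n \chi$ increases with $k$ and exceeds $1.6$ for $k=5$, so $\theta < 1/33$.
For $k=5$ we have $\chi < 0.27$, and for all $k$ we have $\chi < 0.36$. So $k (1 - \chi) > 3.65$ for all $k \ge 5$, and
\[
    \frac{k (\lambda_n - \lambda)}{\lambda_n} = k (1 - \chi)\, \frac{n}{n + m_0} > 3.65 \cdot \frac{120}{121} > 3.6 .
\]
The coefficient of $Q_s$ therefore exceeds $1 - \frac{5}{44} - \frac56 > 0$.
Thus $Q$ is positive definite, $y$ is a strict local minimum of $F$, and Theorem~\ref{thm:red} applies.
\end{proof}

In particular, in $\R^4$ the minima of \cite{DS20,AD20} have no analogue for more than three bodies.
On the other hand, seven bodies in $\R^{10}$ can have an open set of bounded orbits, although their energy is unbounded below on every level set of the angular momentum.

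\end{document}
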